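\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{taubes}{Taubes' inequality}

\title[No Lagrangian Klein bottle in $\CP^2$]{A short proof that $\CP^2$ contains\\ no Lagrangian Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $K\subset\CP^2$ is a Lagrangian Klein bottle. One explicit formula
compactifies the double cover of $\CP^2\setminus K$ to a closed symplectic
four-manifold with $b^+\ge 3$ and $c_1\cdot[\omega]>0$. This contradicts
Taubes' inequality. The proof uses no pseudoholomorphic curves, no
classification of symplectic four-manifolds and no Rokhlin-type congruence.
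\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{main}
The Klein bottle has no Lagrangian embedding into $\CP^2$ with the
Fubini--Study form, and hence none into $\C^2$.
\end{theorem}

\subsection*{Previous proofs}
The problem goes back to Givental \cite{G}. Theorem~\ref{main} is the main
statement of Mohnke's preprint \cite{M}, which approaches it by stretching
the neck. The established proofs are due to Shevchishin \cite{Sh} and
Nemirovski \cite{N1}. Both show, more generally, that a Lagrangian Klein
bottle in a closed symplectic four-manifold with $c_1\cdot[\omega]>0$ is
nonzero in mod~$2$ homology. Shevchishin uses Lefschetz pencils and the
combinatorics of mapping class groups.

Nemirovski's proof is the simplest one I know, and later work
\cite{Sm,AE,DHN} builds on it. It has three steps.
\begin{enumerate}
\item A linking number is computed from the Rokhlin--Guillou--Marin
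congruence and Lai's formulas for complex points.
\item Luttinger surgery along the Klein bottle is shown to raise the
dimension of $H_1(\,\cdot\,;\Z/2)$ by one.
\item This contradicts the classification of symplectic four-manifolds with
$c_1\cdot[\omega]>0$, due to Liu \cite{Liu} and Ohta--Ono \cite{OO}.
\end{enumerate}
The classification, which Shevchishin also uses, rests on the wall-crossing
formula, on Taubes' construction of pseudoholomorphic curves from
Seiberg--Witten solutions, and on McDuff's theory of rational and ruled
manifolds. For $\C^2$, Nemirovski \cite{N2} simplifies step~(1) and replaces
step~(3) by the rigidity of manifolds that are standard at infinity. That
version does not cover $\CP^2$.

\subsection*{What is new}
We deduce Theorem~\ref{main} from the following statement, whose proof is
elementary.

\begin{theorem}\label{double}
Let $(X,\omega)$ be a closed simply connected symplectic four-manifold, and
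let $K\subset X$ be a Lagrangian Klein bottle with $[K]=0$ in $H_2(X;\Z/2)$.
Then a double cover of $X\setminus K$ compactifies to a closed connected
symplectic manifold $(\wt X,\wt\omega)$ with
\[
\chi(\wt X)=2\chi(X),\qquad c_1(\wt X)^2=2\,c_1(X)^2,\qquad
c_1(\wt X)\cdot[\wt\omega]=2\,c_1(X)\cdot[\omega].
\]
\end{theorem}

Apart from textbook facts (Weinstein's neighbourhood theorem, Wu's formula and
the signature formula), the only result we quote is the following one, proved
in \cite{T1,T2}.

\begin{taubes}
If $(M,\omega)$ is a closed connected symplectic four-manifold with
$b^+(M)>1$, then $c_1(TM)\cdot[\omega]\le 0$.
\end{taubes}

This inequality is only the first step of the classification in~(3). It
follows from the basic properties of the Seiberg--Witten invariant and a
Weitzenb\"ock estimate, and needs none of the three theories listed above.

The argument thus simplifies each step of \cite{N1}. Step~(1) becomes one
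application of Wu's formula. The homology computations of step~(2) are
replaced by lifting three loops. The classification in step~(3) is no longer
needed. As far as I know, this is the first proof of Theorem~\ref{main}, even
for $\C^2$, that does not depend on pseudoholomorphic curves.

The starting point is Nemirovski's. The statement of Lemma~\ref{link} is his
\cite{N1}. The cycle used to prove it appears in his argument for $\C^n$
\cite{N2}, which he traces to Rokhlin. The map $\psi$ of Section~\ref{cover}
is a double covering followed by a Luttinger twist \cite{Lu,EP}, so $\wt X$
double covers the surgered manifold of \cite{N1}. Our way of tracking $c_1$
follows \cite{ADK}. Smirnov \cite{Sm} has applied Taubes' constraints,
together with a theorem of Morgan--Szab\'o, to the same surgery on K3
surfaces. Raising $b^+$ by passing to a finite cover is a standard device.

\section{A linking number}

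Let $X$ and $K$ be as in Theorem~\ref{double}. On $\R^2\times\C$ take
coordinates $(x,y,p)$, with $p=p_1+ip_2$, and the form
$\omega=dp_1\wedge dx+dp_2\wedge dy$. For $k=1,2$, let $N_k$ be the quotient
of $\{|p|<\varepsilon\}$ by
\[
(x,y,p)\sim(x+1,-y,\bar p),\qquad (x,y,p)\sim(x,y+2\pi k,p).
\]
It is a neighbourhood of the zero section in the cotangent bundle of the
Klein bottle $K_k=\{p=0\}$. By Weinstein's theorem, for small $\varepsilon$ we
may identify $N_1$ symplectically with a neighbourhood of $K$ in $X$, so that
$K_1=K$.

Fix $0<\delta<\varepsilon$. The group $\pi_1(N_1\setminus K)$ is generated by
the loops
\[
f(t)=(0,0,\delta e^{2\pi it}),\qquad m(t)=(0,2\pi t,\delta),\qquad
a(t)=(t,0,\delta),
\]
where $0\le t\le1$. For a loop $\gamma$ in $X\setminus K$, let
$\lk(\gamma)\in\Z/2$ be the number of points in which a generic disc bounded
by $\gamma$ meets $K$. Since $[K]=0$, this does not depend on the disc. We get
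a homomorphism
\[
\lk\colon H_1(X\setminus K;\Z)\to\Z/2,\qquad \lk(f)=1.
\]

\begin{lemma}\label{link}
$\lk(m)=1$.
\end{lemma}

\begin{proof}
Let $m_0=\{x=0,\ p=0\}\subset K$, oriented by $y$. Cutting $K$ along $m_0$
gives the cylinder $C=\{0\le x\le1,\ p=0\}$, an oriented chain with
$\partial C=-2m_0$.

The annulus $\{x=0,\ p\in[0,\delta]\}$ joins $m_0$ to $m$. As $X$ is simply
connected, this annulus is the collar of an immersed disc $D$ with
$\partial D=m_0$. By general position, we may assume that $D$ has only
transverse double points, and that its interior misses $m_0$ and is transverse
to $K$. Let $\ell$ be the signed number of interior intersections of $D$ with
$C$. Then $\lk(m)\equiv\ell\pmod2$.

Along $m_0$, the pair $(\partial_{p_1},\partial_y)$ frames $TD$, and the pair
$(\partial_x,\partial_{p_2})$ frames the normal bundle $\nu$ of $D$. Relative
to these framings, $TD$ has Euler number $\chi(D)=1$, and $\nu$ has some Euler
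number $n$.

The integral cycle $Z=C+2D$ reduces mod $2$ to $K$. Hence $[Z]=2A$ for some
$A\in H_2(X;\Z)$. We compute both sides of Wu's formula
\begin{equation}\label{wu}
A\cdot A\equiv c_1(A)\pmod 2 .
\end{equation}

\emph{The left side.} The vector field
$\partial_{p_1}+\cos(\pi x)\,\partial_{p_2}$ is well defined near $K$. Extend
it to $X$, and push $Z$ along it for a short time to get $Z'=C'+2D'$. The
first term of the field makes $C'$ disjoint from $C$. The second makes $Z'$
disjoint from $Z$ near $m_0$, because there $p_2=0$ on $Z$ and $p_2>0$ on $Z'$.
Each interior intersection of $D$ with $C$ gives one point of $C\cap D'$ and
one of $D\cap C'$, both with the original sign. Along $m_0$, the component of
the field normal to $D$ is $\partial_{p_2}$. So $D\cdot D'=n+2d$, where $d$ is
the signed number of double points of $D$. Therefore
\[
4\,A\cdot A=Z\cdot Z'=2\ell+2\ell+4(n+2d),
\]
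and $A\cdot A\equiv\ell+n\pmod2$.

\emph{The right side.} The symplectic frame
$e=(\partial_{p_1},\partial_x,\partial_{p_2},\partial_y)$ trivializes $TX$
over the cylinder $C$. The two ends of $C$ give framings over $m_0$ that
differ by a constant symplectic matrix, and so are homotopic. Hence
$c_1(Z)=2c$ and $c_1(A)=c$, where $c$ is the Chern number of $TX|_D$ relative
to $e$. Modulo $2$, the number $c$ is the obstruction in $\pi_1SO(4)=\Z/2$ to
extending $e$ over $D$ as a real frame of $TX|_D=TD\oplus\nu$. This
obstruction is the sum of the relative Euler numbers of $TD$ and $\nu$. So
$c_1(A)\equiv1+n\pmod2$.

Now \eqref{wu} reads $\ell+n\equiv1+n$, so $\ell$ is odd.
\end{proof}

The translation $y\mapsto y+\pi$ is a symplectomorphism of $N_1$. On
$H_1(N_1\setminus K;\Z/2)$ it fixes $f$ and $m$ and sends $a$ to $a+m$. After
changing the Weinstein chart by this translation if necessary, we have
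\begin{equation}\label{values}
\lk(f)=1,\qquad\lk(m)=1,\qquad\lk(a)=0 .
\end{equation}

\section{The double cover: proof of Theorem~\ref{double}}\label{cover}

Let $W\to X\setminus K$ be the double cover defined by $\lk$, with the lifted
symplectic form. It is connected because $\lk\ne0$.

\subsection*{Compactification}
Define
\[
\psi\colon N_2\setminus K_2\to N_1\setminus K,\qquad
\psi(x,y,p)=\bigl(x-\log|p|,\ y+\arg p,\ p\bigr).
\]
The formula commutes with $(x,y,p)\mapsto(x+1,-y,\bar p)$, and $y$ has period
$2\pi$ in the target, so $\psi$ is well defined. The same formula defines a
diffeomorphism of $N_1\setminus K$, so $\psi$ is a two-sheeted covering. It is
symplectic, because
\[
\psi^*\omega-\omega=-dp_1\wedge d\log|p|+dp_2\wedge d\arg p
=-\operatorname{Re}\,(dp\wedge d\log p)=0 .
\]
The loops $f$, $m$, $a$ lift under $\psi$ to the paths
\[
(\log\delta,\,-2\pi t,\,\delta e^{2\pi it}),\qquad
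(\log\delta,\,2\pi t,\,\delta),\qquad
(t+\log\delta,\,0,\,\delta).
\]
In $N_2$ the coordinate $y$ has period $4\pi$. So the first two paths are not
closed, and the third is closed. By \eqref{values}, the covering $\psi$ is
isomorphic to the part of $W$ lying over $N_1\setminus K$. Use this
isomorphism to glue, and set
\[
\wt X=W\cup N_2 .
\]
The two symplectic forms agree on the overlap and define $\wt\omega$.

Let $E=X\setminus\{|p|<\delta\}$. Since $\psi$ preserves $|p|$, the manifold
$\wt X$ consists of two compact pieces joined along their common boundary: the
double cover of $E$, and the disc bundle $\{|p|\le\delta\}\subset N_2$. So
$\wt X$ is closed and connected. Klein bottles and closed three-manifolds have
Euler characteristic zero, so $\chi(\wt X)=2\chi(E)=2\chi(X)$.

\subsection*{The first Chern class}
The vectors $\partial_x,\partial_y$ span a Lagrangian plane, so they form a
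complex basis for every compatible almost complex structure. On $N_k$, the
product $\partial_x\wedge\partial_y$ is defined up to sign. Hence
$s_0=(\partial_x\wedge\partial_y)^{\otimes2}$ is a nowhere vanishing section
of $(\Lambda^2_\C TN_k)^{\otimes2}$.

Choose a compatible almost complex structure $J$ on $X$. Choose a section $s$
of $(\Lambda^2_\C TX)^{\otimes2}$ that is transverse to zero and equals $s_0$
on $\{|p|\le\delta\}$. Its zero set is a closed oriented surface $\Sigma$ in
the interior of $E$, Poincar\'e dual to $2c_1(X)$.

Give $\wt X$ a compatible almost complex structure that equals the lift of $J$
outside $\{|p|<\delta/2\}$. The differential of $\psi$ preserves $\partial_x$
and $\partial_y$. So the lift of $s$ equals $s_0$ on
$\{\delta/2\le|p|\le\delta\}\subset N_2$, and $s_0$ extends it without zeros
over $\{|p|<\delta/2\}$. Thus $2c_1(\wt X)$ is Poincar\'e dual to the preimage
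$\wt\Sigma\subset W$ of $\Sigma$. The surface $\wt\Sigma$ has twice the normal
Euler number and twice the symplectic area of $\Sigma$. This gives
$c_1(\wt X)^2=2\,c_1(X)^2$ and
$c_1(\wt X)\cdot[\wt\omega]=2\,c_1(X)\cdot[\omega]$. \qed

\section{Proof of Theorem~\ref{main}}

Suppose $K\subset\CP^2$ is a Lagrangian Klein bottle. It is disjoint from its
parallel copy $\{p=\delta\}$, so $[K]\cdot[K]=0$ mod $2$. The only nonzero
class in $H_2(\CP^2;\Z/2)$ has square $1$, so $[K]=0$. Theorem~\ref{double}
now gives a closed connected symplectic manifold $\wt X$ with
\[
\chi=6,\qquad c_1^2=18,\qquad c_1\cdot[\wt\omega]>0 .
\]
Its signature is $\sigma=(c_1^2-2\chi)/3=2$. Hence
\[
b^+(\wt X)=\tfrac12(\chi+\sigma)-1+b_1(\wt X)\ge3 .
\]
This contradicts Taubes' inequality.

A Lagrangian Klein bottle in $\C^2$ could be rescaled into a Darboux ball of
$\CP^2$, so there is none in $\C^2$ either. \qed

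\medskip
\noindent\emph{Remark.} For any $X$ and $K$ as in Theorem~\ref{double}, the
same count gives $b^+(\wt X)=2b^+(X)+1+b_1(\wt X)\ge3$, and therefore
$c_1(X)\cdot[\omega]\le0$. So the argument also proves the general theorem of
\cite{Sh,N1} for all simply connected $X$.

\begin{thebibliography}{DHN}

\bibitem[AE]{AE} N. Adaloglou and J. D. Evans,
\emph{Lagrangian Klein bottles in $S^2\times S^2$}, arXiv:2410.07782.

\bibitem[ADK]{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov,
\emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular
symplectic plane curves}, Math. Ann. \textbf{326} (2003), 185--203.

\bibitem[DHN]{DHN} X. Dai, B. Hao and S. Ning,
\emph{Geography of Klein bottle Luttinger surgery}, arXiv:2611.23681.

\bibitem[EP]{EP} Y. Eliashberg and L. Polterovich,
\emph{New applications of Luttinger's surgery},
Comment. Math. Helv. \textbf{69} (1994), 512--522.

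\bibitem[G]{G} A. B. Givental,
\emph{Lagrangian imbeddings of surfaces and the open Whitney umbrella},
Funct. Anal. Appl. \textbf{20} (1986), 197--203.

\bibitem[Liu]{Liu} A.-K. Liu,
\emph{Some new applications of general wall crossing formula, Gompf's
conjecture and its applications}, Math. Res. Lett. \textbf{3} (1996), 569--585.

\bibitem[Lu]{Lu} K. M. Luttinger, \emph{Lagrangian tori in $\R^4$},
J. Differential Geom. \textbf{42} (1995), 220--228.

\bibitem[M]{M} K. Mohnke,
\emph{How to (symplectically) thread the eye of a (Lagrangian) needle},
arXiv:math/0106139.

\bibitem[N1]{N1} S. Nemirovski,
\emph{Homology class of a Lagrangian Klein bottle},
Izv. Math. \textbf{73} (2009), 689--698; arXiv:math/0106122.

\bibitem[N2]{N2} S. Nemirovski, \emph{Lagrangian Klein bottles in $\R^{2n}$},
Geom. Funct. Anal. \textbf{19} (2009), 902--909; arXiv:0712.1760.

\bibitem[OO]{OO} H. Ohta and K. Ono,
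\emph{Notes on symplectic $4$-manifolds with $b_2^+=1$, II},
Internat. J. Math. \textbf{7} (1996), 755--770.

\bibitem[Sh]{Sh} V. V. Shevchishin,
\emph{Lagrangian embeddings of the Klein bottle and combinatorial properties
of mapping class groups}, Izv. Math. \textbf{73} (2009), 797--859;
arXiv:0707.2085.

\bibitem[Sm]{Sm} G. Smirnov, \emph{On Lagrangian tori in K3 surfaces},
arXiv:2211.00620.

\bibitem[T1]{T1} C. H. Taubes,
\emph{The Seiberg--Witten invariants and symplectic forms},
Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem[T2]{T2} C. H. Taubes,
\emph{More constraints on symplectic forms from Seiberg--Witten invariants},
Math. Res. Lett. \textbf{2} (1995), 9--13.

\end{thebibliography}

\end{document}
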